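\documentclass[letterpaper,10pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{citedtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Ha}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}

\title{A maximum principle for arithmetic sums of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For two affine Cantor sets $C_\la,C_\ga\subset\R$ whose similarity dimensions add up to $d$, Ero\u{g}lu characterized the vanishing of $\Ha^d(C_\la+C_\ga)$ by a condition of Bandt--Graf type. We give a short proof of his theorem in its full generality. It rests on a maximum principle for the normalized Hausdorff content of $C_\la+tC_\ga$ as a function of $t$. The same principle shows that $\Ha^d(C_\la+\eta C_\ga)=0$ for every $\eta\neq0$ when the contraction ratios are not resonant.
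\end{abstract}

\section{Introduction}

Sums of Cantor sets arise in the theory of homoclinic bifurcations and in Diophantine approximation. For two self-similar sets, the natural exponent in which to measure the sum is the sum of the similarity dimensions. K.~I.~Ero\u{g}lu \cite{Er} determined when the Hausdorff measure with this exponent vanishes. In his terminology, which is recalled below, the answer is the following.

\medskip
\noindent\textbf{Theorem \ref{main}} (Ero\u{g}lu). \emph{The set $C_\la+C_\ga$ is $\Ha^{d_\la+d_\ga}$-null exactly when pairs of distinct $\ep$-relatively close $\ep$-squares exist for all $\ep>0$.}
\medskip

The harder half is to show that the measure vanishes. The proof in \cite{Er}, which is the only one we know of, uses three perturbation estimates and a doubling construction to turn two close squares into arbitrarily many. A lemma of Feller and an almost sure recurrence argument then place these configurations at infinitely many scales around typical points. A density theorem and a proof of absolute continuity finish the argument.

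We replace all of this by one observation. After normalization, the Hausdorff content of $C_\la+tC_\ga$ is upper semicontinuous in $t$ and is at most an average of its values at other slopes. A maximum principle follows, and it says that nothing is lost when the sum is split into pieces. Two nearly coincident pieces then force the content to be zero. Besides the definition of Hausdorff measure, the proof uses only compactness and Dirichlet's approximation theorem. It needs no division into arithmetic and non-arithmetic cases, and no separate treatment of maps that reverse orientation.

We end with an application to the orthogonal projections of $C_\la\times C_\ga$. It shows that one of the projection theorems in the arXiv version of \cite{Er} needs an additional hypothesis.

\section{Hausdorff measure of sums of affine Cantor sets}

\subsection{Background}

The model for Theorem \ref{main} is the criterion of C.~Bandt and S.~Graf \cite{BG}. A self-similar set has positive measure in its similarity dimension if and only if the maps $F_u^{-1}F_{u'}$, for distinct words $u,u'$, stay away from the identity. A.~Schief \cite{Sch} proved that this is equivalent to the open set condition. We take from \cite{BG} the idea that an almost optimal open cover of one piece also covers any piece that nearly coincides with it.

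The difficulty with sums is that the pieces of $C_\la+C_\ga$ are similar to the sets $C_\la+tC_\ga$ with varying $t$, so different slopes must be compared. For linear images of a single self-similar set, \'A.~Farkas \cite[Theorem 1.3]{Fa} obtained a comparison which includes the following statement.

\begin{citedtheorem}[Farkas]
Let $X\subset\R^n$ be a self-similar set of Hausdorff dimension $s$, and let $\Lambda$ be a linear map on $\R^n$. Then $\Ha^s(\Lambda O(X))=\Ha^s(\Lambda(X))$ for all $O$ in the closed group generated by the orthogonal parts of the maps defining $X$.
\end{citedtheorem}

His proof combines a Vitali covering argument with the upper semicontinuity of Hausdorff content, and he uses these tools to show that projections are null in the presence of dense rotations. Later B.~B\'ar\'any, A.~K\"aenm\"aki and H.~Yu \cite[Lemma 7.1]{BKY} related the content of the projections of a dominated self-affine set to a transfer operator. These are the closest antecedents of Proposition \ref{max} below. They do not contain it, since $C_\la\times C_\ga$ need not be self-similar or dominated, and we use neither result. Our proof of the easier half of the theorem is a condensed form of the counting in \cite{BG} and \cite[Lemma 2.12]{Er}.

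\subsection{The result}

Let $C_\la,C_\ga\subset\R$ be the attractors of the systems
\[
F_i(x)=f_ix+b_i\quad(1\le i\le A),\qquad G_j(y)=g_jy+c_j\quad(1\le j\le B),
\]
where the ratios $\la_i=|f_i|$ and $\ga_j=|g_j|$ lie in $(0,1)$. Let $\rho$ be the smallest of these ratios. The similarity dimensions are given by $\sum_i\la_i^{d_\la}=\sum_j\ga_j^{d_\ga}=1$. Put
\[
d=d_\la+d_\ga,\qquad K=C_\la\times C_\ga,\qquad E=C_\la+C_\ga .
\]
Let $D$ be the larger of the diameters of $C_\la$ and $C_\ga$. We leave aside only the degenerate case in which both sets are points, so $D>0$ and $d>0$. No separation condition is assumed.

For a finite, possibly empty, word $u=i_1\cdots i_n$, write $F_u=F_{i_1}\circ\cdots\circ F_{i_n}$, $f_u=f_{i_1}\cdots f_{i_n}$ and $\la_u=|f_u|$. The symbols $G_v,g_v,\ga_v$ have the same meaning for the second system. A \emph{cell} is a pair of words $w=u\times v$; primes and indices on $w$ carry over to $u$ and $v$. To a cell we attach an affine function, a piece of $E$, and a \emph{slope}:
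\[
\ell_w(x,y)=F_u(x)+G_v(y),\qquad E_w=\ell_w(K),\qquad t_w=g_v/f_u .
\]
Cells are concatenated coordinatewise, and $t_{wz}=t_wt_z$.

Let $\Om=\{1,\dots,A\}^{\mathbb N}\times\{1,\dots,B\}^{\mathbb N}$, and let $[w]\subset\Om$ be the cylinder determined by $w$. The product measure $\mu$ with $\mu[w]=\la_u^{d_\la}\ga_v^{d_\ga}$ is a probability measure. The map $L\colon\Om\to E$ adds the two points coded by a pair of sequences, so $L([w])=E_w$. If $o\in K$ is the fixed point of $F_1\times G_1$, then $L(u11\ldots,v11\ldots)=\ell_w(o)$. With this notation the definitions of \cite{Er} read as follows.

\begin{definition}
An $\ep$-square is a cell $w$ with $e^{-\ep}<|t_w|<e^{\ep}$.
\end{definition}

\begin{definition}
Cells $w$ and $w'$ are $\ep$-relatively close when
\begin{enumerate}[\upshape(i)]
\item $\la_u/\la_{u'}$ and $\ga_v/\ga_{v'}$ lie in $(e^{-\ep},e^{\ep})$;
\item $f_u/f_{u'}$ and $g_v/g_{v'}$ are positive;
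\item $|\ell_w(o)-\ell_{w'}(o)|<\ep D\min\{\la_u,\la_{u'},\ga_v,\ga_{v'}\}$.
\end{enumerate}
\end{definition}

\begin{theorem}[Ero\u{g}lu]\label{main}
The set $C_\la+C_\ga$ is $\Ha^{d_\la+d_\ga}$-null exactly when pairs of distinct $\ep$-relatively close $\ep$-squares exist for all $\ep>0$.
\end{theorem}

Allowing empty words does not change the statement. For small $\ep$, if one of the four words in two $\ep$-relatively close $\ep$-squares is empty, then all four are.

We begin with the slopes. Let $T$ be the closure of the set of all $t_w$ in $\R^*=\R\setminus\{0\}$. It is closed under multiplication and contains $1$, $g_1$ and $1/f_1$. The set
\[
W=\{t\in T:\rho\le|t|\le1/\rho\}
\]
is nonempty and compact.

\begin{lemma}\label{return}
Let $Z$ be a nonempty closed subset of $T$ such that $t_wZ\subset Z$ for every cell $w$. Then $1\in Z$.
\end{lemma}

\begin{proof}
Since $Z$ is closed, $TZ\subset Z$. Take $t\in Z$, and choose $s\in\{g_1,1/f_1\}$ so that $\theta=-\log|t|/\log|s|$ is nonnegative. Dirichlet's theorem gives integers $m_k\ge1$ and $n_k\ge0$ with $m_k\theta-n_k\to0$. The numbers $t^{2m_k}s^{2n_k}=|s|^{2(n_k-m_k\theta)}$ belong to $Z$ and tend to $1$.
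\end{proof}

On the three-dimensional space of affine functions $\ell(x,y)=px+qy+c$ we use the norm $\|\ell\|=|p|+|q|+|\ell(o)|$. Let $S$ be the set of those $t\in\R^*$ for which there are cells $w_n\ne w_n'$ with
\begin{equation}\label{overlap}
t_{w_n}\to t\qquad\text{and}\qquad \|\ell_{w_n}-\ell_{w_n'}\|/\la_{u_n}\to0 .
\end{equation}
Given the first limit, the second is equivalent to
\begin{equation}\label{coeff}
\frac{f_{u_n'}}{f_{u_n}}\to1,\qquad \frac{g_{v_n'}}{g_{v_n}}\to1,\qquad \frac{\ell_{w_n}(o)-\ell_{w_n'}(o)}{\la_{u_n}}\to0 .
\end{equation}

\begin{lemma}\label{equiv}
The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item pairs of distinct $\ep$-relatively close $\ep$-squares exist for all $\ep>0$;
\item $S\neq\emptyset$;
\item $1\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (a), take such a pair $w_n,w_n'$ for $\ep=1/n$. Then \eqref{coeff} holds and a subsequence of $t_{w_n}$ tends to $1$ or $-1$, which gives (b).

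The set $S$ lies in $T$ and is closed by a diagonal argument. Fix a cell $z=\alpha\times\beta$. If $w_n,w_n'$ satisfy \eqref{overlap} for $t$, then $w_nz,w_n'z$ satisfy it for $tt_z$, because
\[
\ell_{w_nz}-\ell_{w_n'z}=(\ell_{w_n}-\ell_{w_n'})\circ(F_\alpha\times G_\beta)
\]
and composition with a fixed affine map is a bounded operator. Thus $t_zS\subset S$, and (b) implies (c) by Lemma \ref{return}.

Under (c), the numbers $f_{u_n'}$, $g_{v_n}$ and $g_{v_n'}$ are all of the form $(1+o(1))f_{u_n}$. Together with the last limit in \eqref{coeff}, this gives (a).
\end{proof}

By a \emph{partition} we mean a finite family of cells whose cylinders partition $\Om$. For $r,r'\in(0,1)$, stop each of the two sequences as soon as $\la_u\le r$, respectively $\ga_v\le r'$. This produces a partition $P(r,r')$ whose cells satisfy
\begin{equation}\label{stop}
\rho r<\la_u\le r,\qquad \rho r'<\ga_v\le r' .
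\end{equation}

The Hausdorff content $H(X)$ of a set $X\subset\R$ is the infimum of $\sum_k|I_k|^d$ over all countable covers of $X$ by open intervals. It is monotone, subadditive and finite on bounded sets, and $H(aX+b)=|a|^dH(X)$. Since a cover with small sum consists of short intervals, $H(X)=0$ if and only if $\Ha^d(X)=0$. Moreover, if $X$ is compact and $X_n\subset X+[-\ep_n,\ep_n]$ with $\ep_n\to0$, then
\begin{equation}\label{usc}
\limsup_{n\to\infty}H(X_n)\le H(X),
\end{equation}
because an open cover of $X$ covers $X_n$ for all large $n$. We shall study the function
\[
h(t)=|t|^{-d_\ga}H(C_\la+tC_\ga),\qquad t\in\R^*,
\]
which is upper semicontinuous by \eqref{usc}.

\begin{proposition}[Maximum principle]\label{max}
We have $h(t)\le h(1)=H(E)$ for all $t\in T$. In particular, $H(E_w)\le\mu[w]\,H(E)$ for every cell $w$.
\end{proposition}

\begin{proof}
The set $F_u(C_\la)+tG_v(C_\ga)$ is a translate of $f_u(C_\la+tt_wC_\ga)$, so
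\begin{equation}\label{scale}
H\bigl(F_u(C_\la)+tG_v(C_\ga)\bigr)=\la_u^d\,|tt_w|^{d_\ga}h(tt_w)=|t|^{d_\ga}\mu[w]\,h(tt_w).
\end{equation}
As $w$ runs through a partition $P$, these sets cover $C_\la+tC_\ga$. Hence
\begin{equation}\label{mean}
h(t)\le\sum_{w\in P}\mu[w]\,h(tt_w),\qquad\text{where}\quad\sum_{w\in P}\mu[w]=1 .
\end{equation}
By upper semicontinuity, $h$ attains a maximum $M$ on $W$. Given $t\in T$, take $P=P(r,r/|t|)$ with $r$ small. Then every $tt_w$ in \eqref{mean} lies in $W$ by \eqref{stop}. Therefore $h\le M$ on all of $T$.

The set $Z=\{t\in T:h(t)\ge M\}$ is nonempty and closed. If $t\in Z$, then every value $h(tt_w)$ in \eqref{mean} must equal $M$, whichever partition is used. Each cell belongs to some partition, namely that of all cells with the same two word lengths. So $t_wZ\subset Z$ for all $w$, and Lemma \ref{return} gives $h(1)=M$. The last assertion is now \eqref{scale} with $t=1$.
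\end{proof}

\begin{corollary}\label{zero}
If $1\in S$, then $\Ha^d(E)=0$.
\end{corollary}

\begin{proof}
Take $w_n,w_n'$ as in \eqref{overlap} with $t=1$. If two distinct cylinders meet, then one of the four words properly extends its counterpart. By \eqref{coeff} this is impossible for large $n$, so $[w_n]$ and $[w_n']$ are disjoint. Complete $\{w_n,w_n'\}$ to a partition by cells with long words, and apply Proposition \ref{max} to the added cells. This gives
\[
H(E)\le H(E_{w_n}\cup E_{w_n'})+\bigl(1-\mu[w_n]-\mu[w_n']\bigr)H(E),
\]
that is,
\begin{equation}\label{lower}
\bigl(\mu[w_n]+\mu[w_n']\bigr)H(E)\le H(E_{w_n}\cup E_{w_n'}).
\end{equation}
Now magnify by $\phi_n(s)=(s-\ell_{w_n}(0,0))/f_{u_n}$. We have $\phi_n\circ\ell_{w_n}(x,y)=x+t_{w_n}y$, so by \eqref{overlap} both $\phi_n\circ\ell_{w_n}$ and $\phi_n\circ\ell_{w_n'}$ tend to $x+y$ uniformly on $K$. Applying \eqref{usc} to $X_n=\phi_n(E_{w_n}\cup E_{w_n'})$ and $X=E$, we get
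\[
\limsup_{n\to\infty}\la_{u_n}^{-d}\,H(E_{w_n}\cup E_{w_n'})\le H(E).
\]
Both $\mu[w_n]/\la_{u_n}^d$ and $\mu[w_n']/\la_{u_n}^d$ tend to $1$. Dividing \eqref{lower} by $\la_{u_n}^d$ therefore yields $2H(E)\le H(E)$, and so $H(E)=0$.
\end{proof}

It remains to treat the other direction.

\begin{lemma}\label{positive}
If $S=\emptyset$, then $\Ha^d(E)>0$.
\end{lemma}

\begin{proof}
Since $W$ is compact and $S$ is empty, there is $\de>0$ such that
\[
\|\ell_w-\ell_{w'}\|\ge\de\la_u\qquad\text{whenever } w\ne w'\text{ and }t_w\in W .
\]
Let $I$ be an interval of length $r\in(0,1)$, let $a\in I$, and consider the cells $w\in P(r,r)$ for which $E_w$ meets $I$. Each $E_w$ contains $\ell_w(o)$ and has diameter at most $2Dr$. By \eqref{stop}, the functions $(\ell_w-a)/r$ thus have norm at most $2D+3$, and they are at mutual distance at least $\de\rho$. In a three-dimensional space the number of such points is bounded by a constant $N$ independent of $I$. Each of these cells has $\mu[w]\le r^d$, so $\mu(L^{-1}I)\le N|I|^d$. Summing over any cover of $E$ by short intervals gives $\Ha^d(E)\ge1/N$.
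\end{proof}

Lemma \ref{equiv}, Corollary \ref{zero} and Lemma \ref{positive} together prove Theorem \ref{main}.\qed

\subsection{Applications}

\textbf{Projections without resonance.} Up to similarity, the projections of $K$ onto lines other than the axes are the sets $C_\la+\eta C_\ga$ with $\eta\ne0$. Y.~Peres and P.~Shmerkin \cite[Theorem 2]{PS} proved that, under the irrationality assumption below, each of these sets has Hausdorff dimension $\min\{1,\dim_HC_\la+\dim_HC_\ga\}$. Nevertheless, their $d$-dimensional measure always vanishes. As in the case of dense rotations \cite{Fa}, an overlap in one direction affects all the others.

\begin{theorem}\label{nonres}
Suppose that neither $C_\la$ nor $C_\ga$ is a point, and that $\log\la_i/\log\ga_j$ is irrational for some $i,j$. Then $\Ha^d(C_\la+\eta C_\ga)=0$ for every $\eta\ne0$.
\end{theorem}

\begin{proof}
The slopes $\ga_j^{2m}/\la_i^{2n}$, with $m,n\ge0$, are dense in $(0,\infty)$, so $T\supset(0,\infty)$. Choose two maps $F_k,F_l$ with different fixed points. They do not commute, so for $u=kl$ and $u'=lk$ the difference $F_u-F_{u'}$ is a nonzero constant $p$. In the same way, choose $v,v'$ such that $G_v-G_{v'}$ is a nonzero constant $q$. After exchanging $v$ and $v'$ if necessary, $\eta_0=-p/q$ has the sign of $\eta$.

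Consider the sets $C_\la$ and $\eta_0C_\ga$, the second generated by the maps $y\mapsto\eta_0G_j(y/\eta_0)$. This pair has the same $T$ and $d$ as before. For it, the distinct cells $w=u\times v$ and $w'=u'\times v'$ satisfy $\ell_w-\ell_{w'}=p+\eta_0q=0$, so its set $S$ contains $t_w$. Lemma \ref{equiv} and Corollary \ref{zero} give $H(C_\la+\eta_0C_\ga)=0$. By Proposition \ref{max} for the same pair, $H(C_\la+t\eta_0C_\ga)=0$ for all $t>0$. Take $t=\eta/\eta_0$.
\end{proof}

\noindent\textbf{Remark.} Theorem 2.15 in the arXiv version of \cite{Er} asserts that, under strong separation and for $d<1/2$, almost every projection of $K$ has positive $\Ha^d$-measure. By Theorem \ref{nonres} this fails without resonance, for instance for the central Cantor sets with ratios $1/16$ and $1/17$. The argument given there assigns to two squares of size $r$ an interval of directions of length $O(\ep r)$. That length should be divided by the distance between the squares, which can itself be of order $r$. Theorem \ref{main} is not affected.

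\end{document}
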